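\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[a4paper,bottom=3.5cm,top=2cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pf}{\noindent\textit{Proof.} }
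\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf\Large Extreme eigenvalues of Gram matrices associated with $\beta$-mixing processes: the optimal conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Gram matrix $n^{-1}\cX_n\cX_n^T$, where the $N\times n$ matrix $\cX_n$ is filled with one trajectory of a centered stationary absolutely regular sequence and $N/n\to c\in(0,\infty)$. Let $Q$ be the quantile function of the entries and $\beta^{-1}$ the inverse of the mixing rate. We prove that the extreme eigenvalues converge in probability to the edges of the limiting spectral distribution as soon as $\int_0^1\beta^{-1}Q^2<\infty$ and $u\beta^{-1}(u)Q^4(u)\to0$ as $u\to0$. For every rate and every tail violating one of these conditions, we give a counterexample. Under the same conditions, the whole spectrum is close to that of the corresponding Gaussian model, even after an arbitrary deterministic perturbation. When the columns are independent copies of the process, the optimal condition for almost sure convergence is $\int_0^1\beta^{-1}Q^4<\infty$. The proofs rest on a coupling, in operator norm, with a matrix made of short independent blocks. We also treat functionals of mixing sequences, with applications to Markov chains and dynamical systems.
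\end{abstract}

\section{Introduction}

Let $\cX_n$ be an $N\times n$ matrix with i.i.d.\ centered entries of variance $\sigma^2$, and let $N/n\to c\in(0,\infty)$. The empirical spectral measure of $n^{-1}\cX_n\cX_n^T$ converges to the law of Mar\v{c}enko and Pastur \cite{MP}, whose edges are $\sigma^2(1\pm\sqrt c)^2$. This convergence does not prevent a few eigenvalues from lying far from the support. Yet it is these eigenvalues that are read as a signal in principal component analysis, and one needs to know when noise alone can produce them. For independent entries the answer is classical. The largest eigenvalue converges almost surely to the upper edge if and only if the fourth moment is finite \cite{YBK,BSY}. It does so in probability if and only if the tail of the entries is $o(x^{-4})$ \cite{Si}. The smallest eigenvalue was treated by Bai and Yin \cite{BY}.

For entries taken from a stationary process, the limiting spectral distribution (LSD) is well understood. Banna and Merlev\`ede \cite{BM} and Merlev\`ede and Peligrad \cite{MePe} considered independent copies of the process. Pfaffel and Schlemm \cite{PS} introduced, for linear processes, the model in which a single trajectory of length $Nn$ is cut into $n$ columns. Banna \cite{Ba}, whose paper is our starting point, obtained the LSD of this model for square integrable functionals of absolutely regular sequences. In all these works the limit is the same as for a Gaussian process with the same covariances.

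The available results on extreme eigenvalues ask for much more. Bai and Silverstein \cite{BS98,BS99} assume that the columns are linear images of vectors with i.i.d.\ coordinates. Chafa\"{\i} and Tikhomirov \cite{CT} allow independent isotropic columns satisfying a tail bound for all projections. Local laws and Tracy--Widom fluctuations are known for independent columns whose quadratic forms are strongly concentrated \cite{MM,CL}. Erd\H{o}s, Kr\"uger and Schr\"oder \cite{EKS} treat correlated entries under assumptions on moments and cumulants of every order. In another direction, Brailovskaya and van Handel \cite{BvH} compare the spectrum of a sum of small independent matrices with that of a Gaussian matrix. Van Werde and Sanders \cite{VWS} obtain a comparison of this type for $\psi$-mixing Markov chains, and raise the question of weaker dependence coefficients. The work closest to ours is that of Banna, Dabo and Merlev\`ede \cite{BDM}. They compare the spectra, with explicit rates, when the entries are bounded causal functions of an i.i.d.\ field whose $\mathbb L^\infty$-coupling coefficients decay exponentially.

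In this paper we determine exactly which mixing rates and which tails rule out outliers. With $Q$ the quantile function of the entries and $\beta^{-1}$ the inverse of the mixing rate, the conditions are
\[
\int_0^1\beta^{-1}(u)Q^2(u)\,du<\infty\qquad\text{and}\qquad \lim_{u\to0}u\,\beta^{-1}(u)Q^4(u)=0
\]
(see Theorems \ref{th:edge} and \ref{th:nec}). The first is the condition of Doukhan, Massart and Rio \cite{DMR} for the central limit theorem. For independent entries, the pair reduces to the necessary and sufficient condition of \cite{Si}. For bounded entries it reduces to $\sum_k\beta_k<\infty$. No linear, Markovian or Bernoulli structure is assumed. Under the same conditions we compare the whole spectrum with that of the Gaussian model (Theorem \ref{th:univ}). We then pass to functionals (Theorem \ref{th:fun}), and we find the optimal condition for almost sure convergence when the columns are independent (Theorem \ref{th:as}).

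The usual way to obtain independent blocks, followed in \cite{Ba}, is to delete gaps and apply Berbee's coupling. It is not suited to the operator norm, since deleting a single row is already a perturbation of order $\sqrt n$. We use no gaps. We cut the trajectory dyadically, from the largest scale to the smallest, and apply at each cut the maximal coupling of Goldstein \cite{Go} and Berbee \cite{Be}. This modifies the trajectory only on a random stretch following the cut. The cuts are staggered from one column to the next, so that the modifications are spread evenly over the rows. We show that the total error is $o(\sqrt n)$ in operator norm when the blocks reach length $n^{3/4}$, and at that point the theorem of \cite{BvH} applies. Multiscale decoupling, in the form of Cantor-like gaps, was used for Bernstein inequalities in \cite{MPR,BMY}.

For random elements $\xi$ and $\eta$, let $\beta(\xi,\eta)=\sup_D|\PP_{(\xi,\eta)}(D)-\PP_\xi\otimes\PP_\eta(D)|$, the supremum being over measurable sets. The mixing coefficients of a stationary sequence $X=(X_k)_{k\in\Z}$ are
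\[
\beta_0=1,\qquad \beta_k=\beta\big((X_i)_{i\le0},(X_i)_{i\ge k}\big)\quad(k\ge1).
\]
For $u\in(0,1)$ we set
\[
\beta^{-1}(u)=\inf\{k\ge0:\beta_k\le u\},\qquad Q(u)=\inf\{x\ge0:\PP(|X_0|>x)\le u\}.
\]
Both functions are nonincreasing, and $\beta^{-1}(u)=\sum_{k\ge0}\one_{u<\beta_k}\ge1$.

\smallskip\noindent
\textbf{Outline.} The results are stated in Section \ref{s:res} and applied in Section \ref{s:app}. Section \ref{s:univ} contains the coupling and the Gaussian comparison. The other theorems are proved in Sections \ref{s:edge} to \ref{s:as}.

\smallskip\noindent
\textbf{Notation.} We write $x\wedge y=\min(x,y)$, $|w|_s$ for the $\ell^s$-norm of a vector and $\|Y\|_s$ for the $\mathbb L^s$-norm of a random variable. For a matrix $A$, $\|A\|$ is the operator norm and $\|A\|_{S_s}$ the Schatten norm. If $A$ is symmetric, $\lambda_1(A)\ge\lambda_2(A)\ge\cdots$ are its eigenvalues and $\spec A$ is its spectrum. The Hausdorff distance $d_H$ satisfies $d_H(\spec A,\spec B)\le\|A-B\|$.

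\section{Results}\label{s:res}

Let $X=(X_k)_{k\in\Z}$ be a strictly stationary sequence of centered, square integrable real random variables. Unless otherwise stated, $N=N(n)$ satisfies $N/n\to c\in(0,\infty)$. We set
\begin{equation}\label{model}
\cX_n=(X_{(j-1)N+i})_{1\le i\le N,\,1\le j\le n},\qquad \bB_n=\frac1n\cX_n\cX_n^T .
\end{equation}
Our two conditions are
\begin{gather}
\int_0^1\beta^{-1}(u)Q^2(u)\,du<\infty,\label{A}\\
\lim_{u\to0}u\,\beta^{-1}(u)Q^4(u)=0.\label{B}
\end{gather}
They imply the finiteness of
\[
\Lambda(X)=\Big(\int_0^1\beta^{-1}(u)Q^2(u)\,du\Big)^{1/2}+\sup_{0<u<1}\big(u\,\beta^{-1}(u)Q^4(u)\big)^{1/4}.
\]
Under \eqref{A} the covariances are summable (see \eqref{rio} below), so that $X$ has a continuous spectral density $f$. We put $\varphi(t)=2\pi f(t)=\sum_k\Cov(X_0,X_k)e^{ikt}$. Let $Z$ be a centered Gaussian sequence, independent of $X$ and with the same covariances, and let $\cZ_n$ be built from $Z$ as in \eqref{model}.

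We compare $\cX_n$ and $\cZ_n$ through a general family of symmetric matrices. Fix an integer $K\ge1$. For an $N\times n$ matrix $\cY$, let
\begin{equation}\label{pencil}
\cL(\cY)=D+\frac1{\sqrt n}\sum_{l=1}^K\big(U_l\cY V_l^T+V_l\cY^TU_l^T\big).
\end{equation}
Here $D$ is any real symmetric matrix of order $d\in[2,Kn]$, and $U_l\in\R^{d\times N}$, $V_l\in\R^{d\times n}$ have norm at most $K$. These matrices are deterministic and may depend on $n$. The family includes the symmetric dilations of weighted and of signal-plus-noise matrices.

\begin{theo}\label{th:univ}
(i) If $1/K\le N/n\le K$, then $\E\|\cX_n\|\le C_K\sqrt n\,\Lambda(X)$, where $C_K$ depends only on $K$.

\noindent
(ii) If \eqref{A} and \eqref{B} hold, then for any sequence of maps of the form \eqref{pencil},
\[
\lim_{n\to\infty}\E\,d_H\big(\spec\cL(\cX_n),\spec\cL(\cZ_n)\big)=0 .
\]
\end{theo}

Let $\mu$ be the probability measure on $[0,\infty)$ whose Stieltjes transform $S$ satisfies
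\[
z=-\frac1{\underline S(z)}+\frac c{2\pi}\int_0^{2\pi}\frac{\varphi(t)}{1+\varphi(t)\underline S(z)}\,dt,\qquad \underline S(z)=-\frac{1-c}z+cS(z),\qquad \operatorname{Im}z>0.
\]
This is the LSD found in \cite{Ba}. Let $\lambda_+$ be the largest point of its support. Let $\lambda_-$ be the smallest point of the support of $\mu$ if $c\le1$, and of $\underline\mu=(1-c)\delta_0+c\mu$ if $c>1$. For uncorrelated entries of variance $\sigma^2$, one has $\lambda_\pm=\sigma^2(1\pm\sqrt c)^2$.

\begin{theo}\label{th:edge}
If \eqref{A} and \eqref{B} hold, then
\begin{equation}\label{edges}
\lambda_1(\bB_n)\to\lambda_+\qquad\text{and}\qquad\lambda_{N\wedge n}(\bB_n)\to\lambda_-\qquad\text{in probability.}
\end{equation}
\end{theo}

The next theorem shows that neither condition can be weakened, for any rate or any tail.

\begin{theo}\label{th:nec}
Let $(\bar\beta_k)_{k\ge0}$ be a nonincreasing sequence tending to zero with $\bar\beta_0=1$, and let $\bar Q$ be the quantile function of a square integrable variable. Assume that $(\bar\beta,\bar Q)$ violates \eqref{A} or \eqref{B}. Then there is a centered stationary sequence with $\beta_k\le\bar\beta_k$ for all $k$ and $Q\le\bar Q$, such that
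\[
\limsup_{n\to\infty}\PP\big(\lambda_1(\bB_n)\ge x\big)>0\qquad\text{for every }x>0 .
\]
\end{theo}

Thus \eqref{edges} holds for all sequences with a given bound on the mixing rate and on the tail if and only if these bounds satisfy \eqref{A} and \eqref{B}.

\begin{Rq}\label{rq:cases}
{\rm In the usual cases, the two conditions read as follows.
\begin{center}
\begin{tabular}{ll}
bounded entries: & $\sum_k\beta_k<\infty$;\\[2pt]
finitely dependent entries: & $x^4\,\PP(|X_0|>x)\to0$;\\[2pt]
geometric rate: & $x^4(\log x)\,\PP(|X_0|>x)\to0$;\\[2pt]
rate $k^{-a}$: & $a>1$ and $x^{4a/(a-1)}\,\PP(|X_0|>x)\to0$.
\end{tabular}
\end{center}
In particular, a finite fourth moment is not enough, even under geometric mixing.}
\end{Rq}

We turn to functionals, which need not be mixing themselves. Let $(\varepsilon_k)_{k\in\Z}$ be a stationary real sequence with coefficients $\beta_k^\varepsilon$, and let $X_k=g(\ldots,\varepsilon_{k-1},\varepsilon_k,\varepsilon_{k+1},\ldots)$ be centered and in $\mathbb L^p$. Put $\delta_s(m)=\|X_0-\E(X_0|\varepsilon_{-m},\ldots,\varepsilon_m)\|_s$.

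\begin{theo}\label{th:fun}
Assume either that $4<p<\infty$ and $\beta_k^\varepsilon=O(k^{-p/(p-4)})$, or that $p=4$ and the $\varepsilon_k$ are independent. If
\begin{equation}\label{F}
\sum_{r\ge0}\big(2^{r/2}\delta_2(2^r)+2^{r/4}\delta_4(2^r)+\delta_p(2^r)\big)<\infty,
\end{equation}
then $X$ has a continuous spectral density, and the conclusions of Theorems \ref{th:univ}(ii) and \ref{th:edge} hold.
\end{theo}

Finally, let $X^{(1)},X^{(2)},\ldots$ be independent copies of $X$, and set
\[
\widetilde\cX_n=(X_i^{(j)})_{1\le i\le N,\,1\le j\le n},\qquad \bA_n=\frac1n\widetilde\cX_n\widetilde\cX_n^T .
\]
Define $\widetilde\cZ_n$ in the same way from independent copies of $Z$.

\begin{theo}\label{th:as}
The four theorems above remain true for $\widetilde\cX_n$, $\widetilde\cZ_n$ and $\bA_n$. If
\begin{equation}\label{C}
\int_0^1\beta^{-1}(u)Q^4(u)\,du<\infty,
\end{equation}
then $\lambda_1(\bA_n)\to\lambda_+$ and $\lambda_{N\wedge n}(\bA_n)\to\lambda_-$ almost surely. Conversely, if a rate $\bar\beta$ and a quantile function $\bar Q$ violate \eqref{C}, there is a centered stationary sequence with $\beta_k\le\bar\beta_k$ and $Q\le\bar Q$ for which $\limsup_n\lambda_1(\bA_n)=\infty$ almost surely.
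\end{theo}

\begin{Rq}
{\rm Optimality is meant over classes of processes, as in \cite{DMR}, and it concerns the largest eigenvalue. A particular process may satisfy \eqref{edges} without \eqref{A} and \eqref{B}, and the smallest eigenvalue alone may need less. We do not prove almost sure convergence for $\bB_n$, for which the matrices $\cX_n$ are not nested.}
\end{Rq}

\section{Applications}\label{s:app}

\subsection*{Harris recurrent Markov chains}

Theorem \ref{th:edge} and Remark \ref{rq:cases} give at once the following statement, which requires no spectral gap.

\begin{coro}
Let $(\varepsilon_k)$ be a stationary Markov chain with invariant law $\pi$, and let $X_k=g(\varepsilon_k)$ be centered. Then \eqref{edges} holds in each of the following cases:

(a) the chain is $\beta$-mixing at rate $O(k^{-a})$ with $a>1$, and $x^{4a/(a-1)}\pi(|g|>x)\to0$;

(b) the chain is $\beta$-mixing at a geometric rate, and $x^4(\log x)\,\pi(|g|>x)\to0$.
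\end{coro}

Case (a) covers the chain on $[-1,1]$ with kernel $(1-|x|)\delta_x+|x|\nu$ considered in \cite{Ba} after \cite{DMR}, when the symmetric law $\nu$ has a density $O(|x|^a)$ with $a>1$. Case (b) applies to geometrically mixing GARCH processes \cite{FZ}. As these are uncorrelated, the limits are then $\sigma^2(1\pm\sqrt c)^2$.

\subsection*{Uniformly expanding maps}

Let $T$ be a mixing piecewise expanding map of $[0,1]$ in the class of Hofbauer and Keller \cite{HK}, with absolutely continuous invariant law $\nu$. Its itinerary is $\beta$-mixing at a geometric rate, and its cylinders shrink geometrically. If $g$ is H\"older and $X_k=g\circ T^k-\nu(g)$, then $\delta_p(m)$ decays geometrically for every $p$, and Theorem \ref{th:fun} applies.

For $Tx=2x \bmod 1$ the itinerary is i.i.d., and $g$ may be unbounded. If $\omega_4$ is the $\mathbb L^4$-modulus of continuity of $g\in\mathbb L^4$, then $\delta_4(m)\le C\omega_4(2^{-m})$. Hence $\sum_m m^{-1/2}\omega_4(2^{-m})<\infty$ suffices.

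\subsection*{Functions of linear processes}

Let $Y_k=\sum_{i\in\Z}c_i\varepsilon_{k-i}$, where the $\varepsilon_i$ are i.i.d., centered and in $\mathbb L^4$. Let $X_k=g(Y_k)-\E g(Y_k)$ with $g$ Lipschitz. Then $\delta_4^2(m)\le C\sum_{|i|>m}c_i^2$, so \eqref{F} holds if $c_i=O(|i|^{-1-\epsilon})$ for some $\epsilon>0$. Taking $g(x)=x$, we find that the extreme eigenvalues in the model of \cite{PS} converge to the edges.

\section{Proof of Theorem \ref{th:univ}}\label{s:univ}

We treat $\cX_n$ and $\widetilde\cX_n$ together, and we only use that $1/K\le N/n\le K$. By homogeneity we assume $\Lambda(X)=1$; in particular $\beta^{-1}$ is finite. Since $\E\|\cX_n\|\le\sqrt{Nn}\,\|X_0\|_2\le\sqrt{Nn}$, we may assume that $n$ is large in terms of $K$. The constants $C$ of this section depend only on $K$. Statements involving $o(\cdot)$ refer to a fixed sequence satisfying \eqref{A} and \eqref{B}.

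\subsection{Preliminary facts}

We use two known results. The first is Rio's covariance inequality \cite[Theorem 1.1]{Rio}. If $Q_g$ is the quantile function of $g(X_0)$, then $|\Cov(g(X_0),g(X_k))|\le2\int_0^{\beta_k}Q_g^2$, and therefore
\begin{equation}\label{rio}
\sum_{k\in\Z}|\Cov(g(X_0),g(X_k))|\le4\int_0^1\beta^{-1}Q_g^2 .
\end{equation}
The second is the maximal coupling of \cite{Go,Be} (see \cite[Theorem 5.1]{Rio}).

\begin{lem}\label{l:gold}
Let $\xi$ and $Y=(Y_1,\ldots,Y_L)$ be random vectors, and let $U$ be uniform on $[0,1]$ and independent of $(\xi,Y)$. There is a measurable function $Y'$ of $(\xi,Y,U)$, distributed as $Y$ and independent of $\xi$, such that for all $k\in\{1,\ldots,L\}$,
\[
\PP(Y_t\ne Y_t'\text{ for some }t\ge k)\le\beta\big(\xi,(Y_k,\ldots,Y_L)\big).
\]
\end{lem}

We also need two inequalities for independent sums.

\begin{lem}\label{l:pos}
Let $F$ be a finite sum of independent variables with values in $[0,b]$, and let $\nu\ge\E F$. For $s\ge1$, we have $\E(F-2\nu)_+^s\le C_s\,b^{s-1}\nu$.
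\end{lem}

\pf We may take $b=1$. Then $\E e^F\le e^{2\nu}$, and $x^s\le C_s(e^x-1)$ for $x\ge0$. If $\nu\ge1$, the expectation is at most $C_s\E e^{F-2\nu}\le C_s$. If $\nu\le1$, it is at most $C_s(\E e^F-1)\le7C_s\nu$. \fin

The next lemma is a variant of an argument of Rudelson \cite{Ru}.

\begin{lem}\label{l:rud}
Let $v_1,\ldots,v_n$ be independent square integrable vectors of $\R^N$. Put $\bS=\sum_jv_jv_j^T$ and $\Theta=(\sum_j|v_j|_2^{12})^{1/6}$.

(a) We have $\E\|\bS\|\le2\|\E\bS\|+C\,\E\Theta$.

(b) Let $\eta=\sum_j\E\big(1\wedge n^{-1}|v_j|_2^2\big)^6$. If $\|\E\bS\|\le n$, then $\PP(\|\bS\|>\|\E\bS\|+\delta n)\le C_\delta\,\eta$ for every $\delta>0$.
\end{lem}

\pf The noncommutative Khintchine inequality \cite{LP} states that $\E\|\sum_j\pm A_j\|_{S_{12}}^{12}\le C\|\sum_jA_j^2\|_{S_6}^6$ for deterministic symmetric matrices $A_j$ and independent uniform signs. Let $V$ be the matrix with columns $v_j$ and let $\Delta=\operatorname{diag}(|v_j|_2^2)$. Then $\sum_j(v_jv_j^T)^2=V\Delta V^T$, whose $S_6$-norm is at most $\|V\|^2\|\Delta\|_{S_6}=\|\bS\|\Theta$. By symmetrization,
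\begin{equation}\label{nck}
\E\|\bS-\E\bS\|^r\le C\,\E(\|\bS\|\Theta)^{r/2},\qquad r\in\{1,12\}.
\end{equation}
For $r=1$ this gives $\E\|\bS\|\le\|\E\bS\|+C(\E\|\bS\|\,\E\Theta)^{1/2}$, and (a) follows.

For (b) we may assume $\eta\le1$. Replacing each $v_j$ by $v_j\one_{|v_j|_2^2\le n}$ changes $\bS$ with probability at most $\eta$ and does not increase $\|\E\bS\|$. After this replacement,
\[
\E\Theta^6\le n^6\eta,\qquad \E\Theta^{12}\le(\E\Theta^6)^2+n^6\E\Theta^6\le2n^{12}\eta .
\]
By \eqref{nck}, the finite quantity $y=\E\|\bS-\E\bS\|^{12}$ satisfies $y\le Cn^6\E\Theta^6+C(y\,\E\Theta^{12})^{1/2}$. Hence $y\le Cn^{12}\eta$, and Markov's inequality concludes. \fin

\subsection{A first approximation: staggered independent segments}\label{s:seg}

We describe both models by a linear map $\cM$ which places the coordinates of $n$ vectors $w^1,\ldots,w^n\in\R^P$, called segments, into an $N\times n$ matrix. Each coordinate is used at most once.

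For $\cX_n$, take $P=N+1$. We concatenate the segments, drop the last $n$ terms, and fill the matrix column by column. Thus $\cX_n$ is the image of the segments $(X_{(j-1)P+t})_{1\le t\le P}$. The coordinate $w^j_t$, if used, lies in row $j-1+t$ modulo $N$. Before the last terms are dropped, each segment meets exactly two consecutive columns. Distinct segments begin in distinct columns and end in distinct columns.

For $\widetilde\cX_n$, take $P=2N$. Let $o_j\in\{0,\ldots,N-1\}$ be the residue of $j$ modulo $N$, and let the $j$-th column be $(w^j_{o_j+i})_{1\le i\le N}$. Thus $\widetilde\cX_n$ is the image of the segments $(X^{(j)}_{t-o_j})_{1\le t\le P}$.

In both cases, with $\kappa=\lceil n/N\rceil$, the following properties hold.
\begin{itemize}
\item[(M1)] $\cM(w^1,\ldots,w^n)$ is a sum of at most two matrices. In each of them, the nonzero columns are among vectors $v_1,\ldots,v_n$, each occurring at most once, where $v_j$ is obtained by placing some coordinates of $w^j$ in prescribed distinct rows.
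\item[(M2)] Given a position $t$ and a row, $w^j_t$ is placed in that row for at most $\kappa$ values of $j$.
\end{itemize}

\begin{lem}\label{l:layout}
(a) If all the $w^j$ vanish outside the same set of $r$ positions, then
\[
\|\cM(w^1,\ldots,w^n)\|\le2r\sqrt\kappa\,\max_{j,t}|w^j_t| .
\]

\noindent
(b) Let the $w^j$ be independent copies of a square integrable vector $w$, and set
\[
\sigma^2(w)=\big(n\|\E ww^T\|\big)\wedge\big(\kappa\,\E|w|_1^2\big).
\]
For each of the matrices in (M1), $\|\sum_j\E v_jv_j^T\|\le\sigma^2(w)$. Consequently,
\[
\E\|\cM(w^1,\ldots,w^n)\|^2\le C\sigma^2(w)+C\,\E\Big(\sum_j|w^j|_2^{12}\Big)^{1/6}.
\]
\end{lem}

\pf For a single position, $\sum_jv_jv_j^T$ is diagonal, with entries at most $\kappa\max|w^j_t|^2$. This gives (a). In (b), the bound $n\|\E ww^T\|$ is clear. By (M2), the absolute values of the entries in row $i$ of $\sum_j\E v_jv_j^T$ add up to at most
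\[
\sum_j\E\big(|(v_j)_i|\,|w^j|_1\big)\le\kappa\sum_t\E\big(|w_t|\,|w|_1\big)=\kappa\,\E|w|_1^2 .
\]
This bounds the norm of that symmetric matrix. The last assertion follows from Lemma \ref{l:rud}(a). \fin

We now make the segments of $\cX_n$ independent. For each $j\ge2$, apply Lemma \ref{l:gold} to the $j$-th segment, with $\xi=(X_1,\ldots,X_{(j-1)P})$ and a new uniform variable $U_j$. The new segment is independent of $(\xi,U_2,\ldots,U_{j-1})$, hence of the new segments preceding it. We obtain $n$ independent copies of $(X_1,\ldots,X_P)$. Let $\cX_n^\circ$ be their image under $\cM$.

Let $\Delta^j_t$ be the modification made at position $t$ of segment $j$. It is the difference of two variables distributed as $X_0$, and it is nonzero with probability at most $\beta_t$. Hence $\E(\Delta^j_t)^2\le4\int_0^{\beta_t}Q^2$. We use Lemma \ref{l:layout}(a) for $t\le r$ and the Hilbert--Schmidt norm for $t>r$:
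\[
\E\|\cX_n-\cX_n^\circ\|\le2r\sqrt\kappa\;\E\max_{j\le n,\,t\le r}|\Delta^j_t|+\Big(4n\sum_{t>r}\int_0^{\beta_t}Q^2\Big)^{1/2}.
\]
The full series is at most $\int_0^1\beta^{-1}Q^2\le1$. For fixed $r$ the expected maximum is $o(\sqrt n)$, because $X_0\in\mathbb L^2$. Taking first $r=0$ and then $r$ large, we get
\begin{equation}\label{step1}
\E\|\cX_n-\cX_n^\circ\|\le2\sqrt n\qquad\text{and}\qquad\E\|\cX_n-\cX_n^\circ\|=o(\sqrt n).
\end{equation}
In the second model the segments are already independent, and we put $\cX_n^\circ=\widetilde\cX_n$.

\subsection{Approximation by a matrix with short independent blocks}\label{s:block}

The following construction is carried out in the same way on every segment, with independent auxiliary variables. We describe it on one segment $X^{[0]}\in\R^P$.

Let $h=\lceil\log_2P\rceil$, and let $\cP_0$ be the trivial partition of $\{1,\ldots,P\}$. For $1\le i\le h$, form $\cP_i$ by splitting each interval $I\in\cP_{i-1}$ having at least two points into a left part $I'$ and a right part $I''$, whose lengths differ by at most one. The intervals of $\cP_i$ have length at most $L_i=2^{h-i}$. At most $2^{i-1}\le P/L_i$ intervals are split at step $i$.

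We construct vectors $X^{[1]},\ldots,X^{[h]}$ such that the restrictions of $X^{[i]}$ to the intervals of $\cP_i$ are independent, each being distributed as the corresponding restriction of $X$. To pass from $X^{[i-1]}$ to $X^{[i]}$, apply Lemma \ref{l:gold} in each interval $I$ that is split, with $\xi=X^{[i-1]}|_{I'}$, $Y=X^{[i-1]}|_{I''}$ and a new uniform variable, and replace $Y$ by $Y'$. For fixed $i$,
\begin{equation}\label{indep}
\text{the pairs }\big(X^{[i-1]}|_I,\,X^{[i]}|_I\big),\ I\in\cP_{i-1},\text{ are independent.}
\end{equation}
Let $\tau_I$ be the last position, counted from the beginning of $I''$, at which $Y$ and $Y'$ differ, with $\tau_I=0$ if there is none. Then $\PP(\tau_I\ge k)\le\beta_k$. We shall use nothing about the dependence between different steps.

Let $i_0$ be the index for which $n^{3/4}/2<L_{i_0}\le n^{3/4}$, and set
\[
M=n^{1/10},\qquad\theta(x)=x\one_{1/M\le|x|\le M},\qquad\psi(x)=x-\theta(x).
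\]
Applying $\theta$ and $\psi$ coordinatewise, we write $X^{[0]}=X^*+e+y$, where
\[
X^*=\theta(X^{[i_0]})-\E\theta(X_0),\qquad e=\theta(X^{[0]})-\theta(X^{[i_0]}),\qquad y=\psi(X^{[0]})-\E\psi(X_0).
\]
Let $\cX_n^*$ be the image under $\cM$ of the $n$ independent copies of $X^*$ so obtained. Its entries are centered and bounded by $2M$, and they form independent blocks of at most $n^{3/4}$ terms.

\begin{prop}\label{p:coupling}
We have $\E\|\cX_n^\circ-\cX_n^*\|^2\le Cn$ and $\E\|\cX_n^\circ-\cX_n^*\|^2=o(n)$.
\end{prop}

\pf We apply Lemma \ref{l:layout}(b) to $e$ and to $y$.

\smallskip\noindent
\textit{Step 1: sorting the modifications by rarity.} For $m\ge0$ put
\begin{equation}\label{classes}
\begin{gathered}
u_m=2^{-m},\qquad q_m=Q(2^{-m-1}),\qquad\ell_m=\beta^{-1}(2^{-m-1}),\\
\rho_m=u_m/\ell_m,\qquad a_m=u_m\ell_mq_m^2,\qquad b_m=u_m\ell_mq_m^4 .
\end{gathered}
\end{equation}
By monotonicity, $\rho_{m+1}\le\rho_m/2$ and $\sum_ma_m\le4$. Also $b_m\le2$, and $b_m\to0$ under \eqref{B}.

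Let $I$ be split at step $i$. The label of $k\in I''$ at this step is the least $m$ such that
\[
|X_k^{[i-1]}|\le q_m,\qquad|X_k^{[i]}|\le q_m,\qquad\tau_I<\ell_m .
\]
The label is at least $m$ with probability at most $3u_m$. Let $F_{m,i}$ be the number of coordinates that are modified at step $i$ and have label $m$. Such coordinates lie among the first $\ell_m\wedge L_i$ positions of their interval $I''$. By \eqref{indep}, $F_{m,i}$ is therefore a sum of independent variables with values in $[0,\ell_m\wedge L_i]$, and
\[
\E F_{m,i}\le\nu_{m,i}:=3Pu_m\frac{\ell_m\wedge L_i}{L_i}.
\]
We add a step $h+1$, with $L_{h+1}=1$. At this step every $k$ receives as label the least $m$ with $|X_k^{[h]}|\le q_m$, and $F_{m,h+1}$ counts the coordinates with label $m$. As $X^{[h]}$ has independent coordinates, the same two properties hold.

Set
\[
G_{m,i}=(F_{m,i}-2\nu_{m,i})_+,\qquad G_m=\sum_{i=1}^{h+1}G_{m,i},\qquad G_m'=\sum_{i=1}^{i_0}G_{m,i}.
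\]
For $s\in\{3/2,2,3,6\}$, Lemma \ref{l:pos} gives $\|G_{m,i}\|_s\le C(\ell_m\wedge L_i)(nu_m/L_i)^{1/s}$. Because $s>1$, this bound decreases geometrically as $L_i$ moves away from $\ell_m$ in either direction. Minkowski's inequality thus yields
\begin{equation}\label{G}
\|G_m\|_s\le C\ell_m(n\rho_m)^{1/s},\qquad\|G_m'\|_2\le C\ell_m(n/L_{i_0})^{1/2}\le C\ell_mn^{1/8}.
\end{equation}
We also have
\begin{equation}\label{means}
\sum_{i\le i_0}\nu_{m,i}\le Cn^{1/4}u_m\ell_m,\qquad\sum_{i\le h+1}\nu_{m,i}\le Cu_m\,n\log n .
\end{equation}

\noindent
\textit{Step 2: pathwise bounds.} Let $W=\sum_mq_m^2G_m$. If $e_k\ne0$, coordinate $k$ is modified at some step $i\le i_0$. Then $X_k^{[0]}$ is its value before the first such modification, and $X_k^{[i_0]}$ is its value after the last one. Each of these values is bounded in modulus by $q_m$, where $m$ is the label at the step concerned, and its image by $\theta$ vanishes if $q_m<1/M$. Hence, for $s=1,2$,
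\[
|e|_s^s\le4\sum_{m:\,q_m\ge1/M}q_m^s\sum_{i\le i_0}F_{m,i}.
\]
We use $F_{m,i}\le2\nu_{m,i}+G_{m,i}$, \eqref{means} and $\sum a_m\le4$, together with $q_m\le Mq_m^2$ when $s=1$. This gives
\begin{equation}\label{e}
|e|_1\le CMn^{1/4}+4\sum_mq_mG_m',\qquad|e|_2^2\le Cn^{1/4}+4W .
\end{equation}

To bound $y$, consider for each $k$ the first step $i\le h$ at which it is modified, or step $h+1$ if there is none. We obtain
\[
\sum_k\psi(X_k^{[0]})^2\le PM^{-2}+\sum_{m:\,q_m>M}q_m^2\sum_{i\le h+1}F_{m,i}.
\]
Since $u_mq_m^4\le2$, we have $u_mq_m^2\le(2u_m)^{1/2}$, and $q_m>M$ forces $u_m\le2M^{-4}$. Therefore $\sum_{m:\,q_m>M}u_mq_m^2\le CM^{-2}$. Moreover $\PP(|X_0|>x)\le x^{-4}$, so that $\E\psi(X_0)^2\le3M^{-2}$. With \eqref{means} and \eqref{e}, we conclude that
\begin{equation}\label{mass}
|e|_2^2+|y|_2^2\le Cn^{4/5}\log n+CW .
\end{equation}

\noindent
\textit{Step 3: the large columns.} Let $w$ be $e$ or $y$, and let the superscript $j$ indicate the segment. Put $x_m=n^2\rho_m$. For $s\in\{3/2,6\}$, by Jensen's inequality and \eqref{G},
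\[
\E\Big(\sum_j(G_m^j)^6\Big)^{1/6}\le\E\Big(\sum_j(G_m^j)^s\Big)^{1/s}\le n^{1/s}\|G_m\|_s\le C\ell_mx_m^{1/s}.
\]
Since $\ell_mq_m^2=n(b_m/x_m)^{1/2}$, it follows from \eqref{mass} that
\begin{equation}\label{large}
\E\Big(\sum_j|w^j|_2^{12}\Big)^{1/6}\le Cn^{29/30}\log n+Cn\sum_mb_m^{1/2}\big(x_m^{1/6}\wedge x_m^{-1/3}\big).
\end{equation}
As $x_{m+1}\le x_m/2$, we have $\sum_m(x_m^{1/6}\wedge x_m^{-1/3})\le C$. So \eqref{large} is at most $Cn$. It is also $o(n)$, because $b_m\to0$ and $x_m\to\infty$ for each fixed $m$.

\smallskip\noindent
\textit{Step 4: the terms $\sigma^2(y)$ and $\sigma^2(e)$.} By \eqref{rio}, $\|\E yy^T\|\le4\int_0^1\beta^{-1}Q_\psi^2$. Here $Q_\psi\le Q$, and $Q_\psi(u)\le1/M$ when $u\ge\PP(|X_0|>M)$. So $\sigma^2(y)\le4n$, and $\sigma^2(y)=o(n)$ by dominated convergence.

For $e$ we use the $\ell^1$-norm. If $m\le m'$, H\"older's inequality and \eqref{G} give
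\[
q_mq_{m'}\E(G_mG_{m'})\le q_mq_{m'}\|G_m\|_3\|G_{m'}\|_{3/2}\le Cn\,(a_ma_{m'})^{1/2}\Big(\frac{\rho_{m'}}{\rho_m}\Big)^{1/6},
\]
and the last factor is at most $2^{-(m'-m)/6}$. Summing, we get for every $m_0\ge0$
\[
\E\Big(\sum_{m\ge m_0}q_mG_m\Big)^2\le Cn\sum_{m\ge m_0}a_m .
\]
For $m<m_0$ we use the second bound in \eqref{G}. By \eqref{e},
\[
\E|e|_1^2\le Cn^{7/10}+Cn^{1/4}\Big(\sum_{m<m_0}q_m\ell_m\Big)^2+Cn\sum_{m\ge m_0}a_m .
\]
Taking $m_0=0$ gives $\sigma^2(e)\le Cn$. Letting $n$ and then $m_0$ tend to infinity gives $\sigma^2(e)=o(n)$. Lemma \ref{l:layout}(b) now ends the proof. \fin

\subsection{Approximation with a Gaussian matrix}\label{s:gauss}

We recall Theorem 2.6 of \cite{BvH}. Let $\mathbf Y=D+\sum_i\mathbf Y_i$, where $D$ is deterministic and the $\mathbf Y_i$ are independent and centered, all being self-adjoint of order $d\ge2$, with $\|\mathbf Y_i\|\le R$. Let $\mathbf G$ be Gaussian with the same mean and covariance as $\mathbf Y$. Put
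\[
\sigma^2=\|\E(\mathbf Y-D)^2\|,\qquad\sigma_*^2=\sup_{|v|_2=|w|_2=1}\E|\langle v,(\mathbf Y-D)w\rangle|^2,
\]
and $\omega(t)=\sigma_*t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt$. Then, whatever the joint law of $\mathbf Y$ and $\mathbf G$, and with a universal constant $C$,
\begin{equation}\label{bvh}
\PP\big(d_H(\spec\mathbf Y,\spec\mathbf G)>C\omega(t)\big)\le de^{-t},\qquad\E\,d_H(\spec\mathbf Y,\spec\mathbf G)\le C\omega(\log d).
\end{equation}

Let $\cZ_n^*$ be a centered Gaussian matrix with the covariance of $\cX_n^*$. Let $\varphi_n/2\pi$ be the spectral density of $(\theta(X_k))_k$. By \eqref{rio}, $\|\varphi_n\|_\infty\le4$, so the covariance matrix of the $Nn$ entries of $\cX_n^*$ has norm at most $4$.

We apply \eqref{bvh} to $\mathbf Y=\cL(\cX_n^*)$, with one summand for each block. For unit vectors $v,w$, the variable $\langle v,(\mathbf Y-D)w\rangle$ is a linear form in the entries, whose coefficients have $\ell^2$-norm at most $Cn^{-1/2}$. Thus $\sigma_*^2\le C/n$ and $\sigma^2\le d\sigma_*^2\le C$. Bounding each block in Hilbert--Schmidt norm, we may take $R=CMn^{3/8}n^{-1/2}=Cn^{-1/40}$. Hence
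\begin{equation}\label{step3}
\E\,d_H\big(\spec\cL(\cX_n^*),\spec\cL(\cZ_n^*)\big)\le Cn^{-1/120}\log n .
\end{equation}

If the entries of an $N\times n$ matrix $\cY$ form a centered Gaussian vector with covariance at most $s^2I$, then
\begin{equation}\label{gnorm}
\E\|\cY\|\le s(\sqrt N+\sqrt n).
\end{equation}
This is classical for i.i.d.\ entries of variance $s^2$. The general case follows by adding an independent Gaussian matrix and using Jensen's inequality. In particular $\E\|\cZ_n^*\|\le C\sqrt n$. Now take for $\cL(\cY)$ the symmetric dilation of $n^{-1/2}\cY$, enlarging $K$ if needed. Then \eqref{step1}, Proposition \ref{p:coupling} and \eqref{step3} prove (i).

For (ii), it remains to construct $\cZ_n$ and $\cZ_n^*$ jointly so that
\begin{equation}\label{step4}
\E\|\cZ_n-\cZ_n^*\|=o(\sqrt n).
\end{equation}
The covariances of $(\theta(X_k))_k$ converge to those of $X$ and are dominated by $2\int_0^{\beta_k}Q^2$. Hence $\varphi_n\to\varphi$ uniformly. For a bounded real even function $\chi$ on the circle, let $\mathsf C_\chi$ be the convolution by its Fourier coefficients. Write $Z=\mathsf C_{\sqrt\varphi}\,\zeta$, where $\zeta$ is a standard Gaussian white noise on $\Z$. For each block $I$, seen as an interval of $\Z$, let $\zeta^I$ agree with $\zeta$ on $I$ and consist of new independent standard Gaussian variables elsewhere. The $\zeta^I$ are independent white noises. We may therefore take $(\mathsf C_{\sqrt{\varphi_n}}\,\zeta^I)_k$, $k\in I$, as the entries of $\cZ_n^*$.

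Fix $\epsilon>0$ and a real even trigonometric polynomial $\chi$, of degree $r$, with $\|\chi-\sqrt\varphi\|_\infty\le\epsilon$. By \eqref{gnorm}, replacing both $\sqrt\varphi$ and $\sqrt{\varphi_n}$ by $\chi$ costs at most $C\epsilon\sqrt n$ in expected norm when $n$ is large. After this replacement, the two matrices differ only within distance $r$ of the endpoints of the blocks. These are at most $Crn^{1/4}$ positions, the same in every segment. By Lemma \ref{l:layout}(a), the expected norm of the difference is $O(n^{1/4}\sqrt{\log n})$ for fixed $\chi$. This proves \eqref{step4}. For $\widetilde\cZ_n$ the argument is the same, with one white noise $\zeta$ for each segment.

Assertion (ii) follows from \eqref{step1}, Proposition \ref{p:coupling}, \eqref{step3} and \eqref{step4}. \fin

\section{Proofs of Theorems \ref{th:edge} and \ref{th:fun}}\label{s:edge}

\subsection{Proof of Theorem \ref{th:edge}}\label{s:edgeproof}

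We use only the continuity of $\varphi$ and the conclusion of Theorem \ref{th:univ}(ii). Let $\iota=1$ if $N\le n$ and $\iota=-1$ otherwise, and take
\begin{equation}\label{shift}
\cL(\cY)=\begin{pmatrix}\iota I_N&n^{-1/2}\cY\\ n^{-1/2}\cY^T&-\iota I_n\end{pmatrix}.
\end{equation}
The spectrum of this matrix avoids $(-1,1)$, and its positive part consists exactly of the numbers $(1+\lambda_i(n^{-1}\cY\cY^T))^{1/2}$, $i\le N\wedge n$. If two such spectra are at Hausdorff distance $\delta<2$, their largest positive points differ by at most $\delta$, and so do their smallest positive points. It is therefore enough to prove \eqref{edges} for $\widetilde\cZ_n$ and for $\cZ_n$.

\smallskip\noindent
\textit{Independent columns.} The matrix $\widetilde\cZ_n$ is distributed as $\Sigma_N^{1/2}\cG$, where $\cG$ has i.i.d.\ standard Gaussian entries and $\Sigma_N$ is the Toeplitz matrix with symbol $\varphi$. By Szeg\H{o}'s theorem, the spectral measure of $\Sigma_N$ converges to the law $H$ of $\varphi$ under the uniform measure. The spectrum of $\Sigma_N$ lies in $[\min\varphi,\max\varphi]$, which is the support of $H$. Hence the extreme eigenvalues of $\Sigma_N$ converge to the endpoints of this support.

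In this situation, the corollary to Theorem 1.1 in \cite{BS98} states that the largest eigenvalue of $n^{-1}\widetilde\cZ_n\widetilde\cZ_n^T$ tends to $\lambda_+$ and that, if $c<1$, the smallest one tends to $\lambda_-$. If $c(1-H(\{0\}))>1$, the $n$-th eigenvalue tends to $\lambda_-$ by Theorem 1.2(1) in \cite{BS99}.

There remains the case $c(1-H(\{0\}))\le1\le c$. For $\epsilon>0$ we then have $\Sigma_N\le\epsilon I+\|\varphi\|_\infty\Pi$, where $\Pi$ is an orthogonal projection of rank at most $(1+o(1))n$. By the Mar\v{c}enko--Pastur theorem, a positive proportion of the eigenvalues of $n^{-1}\cG^T\Pi\cG$ lie below $\epsilon$. So a positive proportion of those of $n^{-1}\cG^T\Sigma_N\cG$ lie below $C\epsilon$, with $C$ independent of $\epsilon$. The LSD of this last matrix is $\underline\mu$. Hence $\lambda_-=0$, and the eigenvalue of index $N\wedge n$ tends to $0$.

\smallskip\noindent
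\textit{One trajectory.} Let $\chi$, $r$ and $\epsilon$ be as in Section \ref{s:gauss}. By \eqref{gnorm}, replacing $\sqrt\varphi$ by $\chi$ changes $\cZ_n$ and $\widetilde\cZ_n$ by at most $C\epsilon\sqrt n$ in expected norm. They become $\mathsf T\cG_1$ and $\mathsf T\cG_2$. Here $\mathsf T$ is a deterministic $N\times(N+2r)$ matrix of norm at most $\|\chi\|_\infty$, $\cG_2$ has i.i.d.\ standard Gaussian entries, and
\[
\cG_1=(\zeta_{(j-1)N+i})_{1-r\le i\le N+r,\ 1\le j\le n}.
\]
The rows of $\cG_1$ with $r<i\le N-r$ have i.i.d.\ entries and are independent of the other $4r$ rows. These other rows form a matrix $\Gamma_1$, and a variance computation shows that $n^{-1}\Gamma_1\Gamma_1^T\to I_{4r}$ in probability.

Let $\Gamma_2$ be an independent $4r\times n$ standard Gaussian matrix. Choose an orthogonal matrix $O$, as a measurable function of $(\Gamma_1,\Gamma_2)$, such that
\[
(\Gamma_1\Gamma_1^T)^{-1/2}\Gamma_1O=(\Gamma_2\Gamma_2^T)^{-1/2}\Gamma_2 .
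\]
Then $n^{-1/2}\|\Gamma_1O-\Gamma_2\|\to0$ in probability. By rotational invariance of the middle rows, replacing $\Gamma_1O$ by $\Gamma_2$ in $\cG_1O$ produces a matrix distributed as $\cG_2$. Under this coupling, the singular values of $\mathsf T\cG_1$ and $\mathsf T\cG_2$ differ uniformly by $o(\sqrt n)$ in probability. Since $\epsilon$ is arbitrary, the result for $\cZ_n$ follows from that for $\widetilde\cZ_n$. \fin

\subsection{Proof of Theorem \ref{th:fun}}

Let $X^r_k=\E(X_k|\varepsilon_{k-2^r},\ldots,\varepsilon_{k+2^r})$ and $Y^r=X^{r+1}-X^r$. These sequences are stationary and centered. Their inverse mixing rates are at most $Cu^{4/p-1}+2^{r+2}$, with $C$ independent of $r$. The quantile function of a variable $V\in\mathbb L^s$ is at most $\|V\|_su^{-1/s}$, and it is $o(u^{-1/s})$ as $u\to0$. It follows that each $X^r$ satisfies \eqref{A} and \eqref{B}, and that
\[
\Lambda(Y^r)\le C\big(\|Y_0^r\|_p+2^{r/2}\|Y_0^r\|_2+2^{r/4}\|Y_0^r\|_4\big).
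\]
By \eqref{F}, $\epsilon_r=\sum_{r'\ge r}\Lambda(Y^{r'})$ tends to zero. Let $\cX_n^r$, $\cZ_n^r$ and $\varphi^r$ be the objects associated with $X^r$. As $X_k^r\to X_k$ in $\mathbb L^2$, Theorem \ref{th:univ}(i) gives
\[
\E\|\cX_n-\cX_n^r\|\le C\epsilon_r\sqrt n .
\]

For a sequence with summable covariances, $\sqrt{\varphi(t)}=\lim_kk^{-1/2}\|\sum_{l=1}^ke^{ilt}X_l\|_2$. Minkowski's inequality and \eqref{rio} thus give $\|\sqrt{\varphi^{r+1}}-\sqrt{\varphi^r}\|_\infty\le2\Lambda(Y^r)$. So $\varphi^r$ converges uniformly to a continuous function $\varphi$. The covariances converge as well, so $\varphi/2\pi$ is the spectral density of $X$. Building both Gaussian sequences from the same white noise, we get $\E\|\cZ_n-\cZ_n^r\|\le C\epsilon_r\sqrt n$ from \eqref{gnorm}.

We apply Theorem \ref{th:univ}(ii) to $X^r$ and let $r\to\infty$. This yields its conclusion for $X$, and \eqref{edges} follows by Section \ref{s:edgeproof}. The argument applies to both models. \fin

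\section{Proof of Theorem \ref{th:nec}}\label{s:nec}

Define the sequences in \eqref{classes} from $(\bar\beta,\bar Q)$, and let $\xi$ be a variable with quantile function $\bar Q$. Then
\begin{equation}\label{geo}
\sum_{m:\,q_m>x}u_m\le4\,\PP(|\xi|>x),\qquad\sum_{m:\,\ell_m>k}u_m\le4\bar\beta_k .
\end{equation}
By monotonicity, the conditions \eqref{A}, \eqref{B} and \eqref{C} are respectively equivalent to $\sum a_m<\infty$, $b_m\to0$ and $\sum b_m<\infty$. We put $R_m=\ell_mq_m^2$, so that $b_m=R_m^2\rho_m$.

\smallskip\noindent
\textit{The process.} To each pair $(m,i)$, with $m\ge0$ and $i\in\Z$, attach the run $\{i,\ldots,i+\ell_m-1\}$. Declare it active with probability $\rho_m/8$ and give it a uniform random sign, all choices being independent. The expected number of active runs covering a given site is $\sum_mu_m/8=1/4$. If no active run covers $k$, put $X_k=0$. Otherwise put $X_k=\pm q_m$, where $(m,i)$ is the lexicographically largest active run covering $k$ and $\pm$ is its sign.

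This sequence is stationary and symmetric, and $Q\le\bar Q$ by \eqref{geo}. Only the runs covering both $0$ and $k$ affect both $(X_i)_{i\le0}$ and $(X_i)_{i\ge k}$. By \eqref{geo}, the probability that one of them is active is at most $\bar\beta_k/2$. Resampling them gives a copy of $(X_i)_{i\ge k}$ that is independent of $(X_i)_{i\le0}$ and differs from the original with probability at most $\bar\beta_k$. Hence $\beta_k\le\bar\beta_k$.

\smallskip\noindent
\textit{The case where \eqref{A} fails.} Given a run, the probability that no other active run covers $0$ or $k$ is at least $1/2$. As the signs are independent,
\[
\E(X_0X_k)\ge\frac1{16}\sum_mq_m^2\rho_m(\ell_m-|k|)_+ .
\]
The covariances are thus nonnegative, and their sum is at least $\sum_ma_m/16=\infty$. Hence $s_r=r^{-1}\E(X_1+\cdots+X_r)^2$ tends to infinity.

Fix $r$ and choose $\lfloor N/r\rfloor$ disjoint intervals of $r$ rows. Testing $\bB_n$ on their normalized indicators shows that $\lambda_1(\bB_n)$ is at least the average of $r^{-1}(\sum_{k\in J}X_k)^2$ over $n\lfloor N/r\rfloor$ disjoint intervals $J\subset\Z$ of length $r$. This average tends to $s_r$ in probability, by truncation and Chebyshev's inequality, since $\beta_k\to0$. So $\lambda_1(\bB_n)\to\infty$ in probability. For $\bA_n$, the first $r$ rows and the strong law of large numbers give $\lambda_1(\bA_n)\to\infty$ almost surely.

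\smallskip\noindent
\textit{The case where \eqref{A} holds and \eqref{B} fails.} Along a subsequence, $b_m$ is bounded away from zero. Since $a_m\to0$ and $b_m=a_mq_m^2$, we have $q_m\to\infty$. Fix $x>0$ and let $n=\lfloor R_m/x\rfloor$, so that $\ell_m=o(n)$. In either model, $n(N-\ell_m+1)$ runs of index $m$ lie inside a column, and the expected number of active ones is equivalent to $c\,b_m/(8x^2)$. By independence, one of them is active with probability bounded away from zero. On this run $|X_k|\ge q_m$. The corresponding column has squared norm at least $R_m\ge xn$, so the largest eigenvalue is at least $x$. \fin

\section{Proof of Theorem \ref{th:as}}\label{s:as}

The first assertion was proved in Sections \ref{s:univ} to \ref{s:nec}.

\subsection{Sufficiency of \eqref{C}}

Condition \eqref{C} implies \eqref{A}, \eqref{B} and $\sum b_m<\infty$. We normalize $\Lambda(X)=1$. For each large $r$, we perform the construction of Section \ref{s:block} on the matrix $(X_i^{(j)})$ with $n=2^r$ columns and $\max_{k\le2^r}N(k)$ rows. Let $\mathcal E_r$ be the corresponding error $\cX_n^\circ-\cX_n^*$. We first show that
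\begin{equation}\label{aserr}
2^{-r/2}\|\mathcal E_r\|\to0\qquad\text{almost surely.}
\end{equation}
We know that $\sigma^2(e)+\sigma^2(y)=o(n)$. In Lemma \ref{l:rud}(b), the deterministic term of \eqref{mass} contributes $O(n^{-1/5}\log^6n)$ to $\eta$, which is summable along $n=2^r$. By the Borel--Cantelli lemma, it is thus enough to prove that
\[
\eta_r:=n\,\E(1\wedge W/n)^6
\]
is summable in $r$.

For $l\in\Z$, let $W_l$ and $B_l$ be the sums of $q_m^2G_m$ and of $b_m$ over the indices $m$ such that $2^{l-1}<\ell_mq_m^2\le2^l$. For these indices $\rho_m\le4^{1-l}B_l$, and the $\rho_m$ decrease geometrically. So \eqref{G} gives $\|W_l\|_s\le C2^l(n4^{-l}B_l)^{1/s}$, that is,
\[
n^{1/s}\|W_l/n\|_s\le C\,2^{(l-r)(1-2/s)}B_l^{1/s}.
\]
We take $s=6$ for $l\le r$ and $s=3/2$ for $l>r$, noting that $(1\wedge x)^6\le x^s$ in both cases. By the inequalities of Minkowski and Jensen,
\[
\eta_r\le C\Big(\sum_{l\le r}2^{-2(r-l)/3}B_l^{1/6}\Big)^6+C\Big(\sum_{l>r}2^{-(l-r)/3}B_l^{2/3}\Big)^{3/2}\le C\sum_l2^{-|l-r|/3}B_l .
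\]
Hence $\sum_r\eta_r\le C\sum_mb_m<\infty$, which proves \eqref{aserr}.

Now let $2^{r-1}<n\le2^r$. Denote by $\cY_n$ and $\cY_n'$ the upper left $N(n)\times n$ corners of the matrices $\cX^*$ and $\cZ^*$ built at scale $2^r$. By \eqref{aserr}, $\|\widetilde\cX_n-\cY_n\|=o(\sqrt n)$ almost surely. The parameters of $\cY_n$ obey the bounds of Section \ref{s:gauss}. With $\cL$ as in \eqref{shift}, the first bound in \eqref{bvh} for $t=4\log n$ and the Borel--Cantelli lemma give
\[
d_H\big(\spec\cL(\cY_n),\spec\cL(\cY_n')\big)\to0\qquad\text{almost surely.}
\]
By \eqref{step4} and Section \ref{s:edgeproof}, the singular values of $n^{-1/2}\cY_n'$ of indices $1$ and $N\wedge n$ converge in probability to $\sqrt{\lambda_+}$ and $\sqrt{\lambda_-}$. They are $2n^{-1/2}$-Lipschitz functions of a standard Gaussian vector, so by Gaussian concentration they converge almost surely. The almost sure convergence for $\bA_n$ follows.

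\subsection{Necessity of \eqref{C}}

We use the process of Section \ref{s:nec}. The case where \eqref{A} fails was settled there. Otherwise $\sum a_m<\infty$ and $\sum b_m=\infty$, so $q_m\to\infty$. Fix $x>0$. The events
\[
E_j=\Big\{\sum_{i\le N(j)}(X_i^{(j)})^2\ge xj\Big\}
\]
are independent, and $\lambda_1(\bA_j)\ge x$ on $E_j$. Let $\mathcal I_j=\{m:xj\le R_m\le2xj\}$. For large $j$, every $m\in\mathcal I_j$ satisfies $\ell_m=R_m/q_m^2\le N(j)/2$. An active run of such an index, contained in $\{1,\ldots,N(j)\}$ in the $j$-th copy, forces $E_j$. Hence
\[
\PP(E_j)\ge1-\exp\Big(-\frac{N(j)}{16}\sum_{m\in\mathcal I_j}\rho_m\Big).
\]
For large $m$, the sum of the integers $j$ with $m\in\mathcal I_j$ is at least $R_m^2/(4x^2)$. Since $\sum_mR_m^2\rho_m=\sum_mb_m=\infty$, we get $\sum_j\PP(E_j)=\infty$. By the second Borel--Cantelli lemma, $\limsup_n\lambda_1(\bA_n)\ge x$ almost surely. As $x$ is arbitrary, the proof is complete. \fin

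\end{document}
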